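\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cK}{\mathcal K}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\title{Dirichlet and Neumann Determinants on Surfaces with
Geodesic Polygonal Boundary: a Heat Kernel Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kalvin's formulae for the Dirichlet and
Neumann determinants on a constant curvature surface with geodesic
polygonal boundary, for arbitrary topology and corner angles. We join
the conical metric on the double to a smooth metric by a straight
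segment. Locality of the heat kernel then shows that a corner
contributes as much as the tip of a lune, and on a lune this
contribution is read off from the area. No gluing formula is needed,
and no heat asymptotics at a corner are computed. The smooth case is
the theorem of L\"uck and Vishik. In an independent last section we
show that it also follows from the corner factor.
\end{abstract}

\section{Introduction and main result}\label{Sec1}

Kalvin~\cite{K} recently found formulae that reduce the Dirichlet and
Neumann determinants of a constant curvature surface with geodesic
polygonal boundary to the determinant of its closed conical double.
The purpose of this paper is to prove them by elementary heat kernel
arguments.

For Euclidean polygons, an expression for the Dirichlet determinant
goes back to Aurell and Salomonson~\cite{AS1,AS2}, whose derivation is
partly heuristic. The general corner factor was conjectured
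in~\cite{Kconj} on the strength of several model calculations, one of
them for spherical lunes. Its proof in~\cite{K} develops a relative
version of the BFK formula~\cite{BFK}. This requires trace norm
estimates for Neumann jump operators at large spectral parameter and a
separate analysis at zero. The result is then combined with Lesch's
formula for singular Sturm--Liouville determinants~\cite{Le}, the
Polyakov--Alvarez formulae, and the torsion theorem of L\"uck and
Vishik~\cite{Lu,V}. Of these ingredients we keep only the last, and we
also show how to do without it.

Let $M$ be a compact connected Riemann surface of genus $g$ whose
boundary has $\ell\geq1$ components. Let $m$ be a conformal metric of
constant curvature $K$, smooth in the interior, for which $\partial M$
consists of closed geodesics and of geodesic arcs meeting at finitely
many vertices $p_j$ with angles $\pi\alpha_j>0$. We write
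$X=M\cup_{\partial M}M$ for the double and $\iota$ for its
antiholomorphic reflection. The doubled metric, again called $m$, has
a cone of angle $2\pi\alpha_j$ at $p_j$. Thus, in a holomorphic
coordinate $z$ centred at $p_j$,
\begin{equation}\label{cone}
 m=\frac{\alpha_j^2|z|^{2\alpha_j-2}\,|dz|^2}
        {(1+K|z|^{2\alpha_j}/4)^2},\qquad \iota(z)=\bar z.
\end{equation}
This is the conformal form of the standard cone of curvature $K$,
obtained by solving the Jacobi equation in geodesic polar
coordinates~\cite[Theorem~4.1]{T}.

Denote by $\Delta_m$ the Friedrichs Laplacian on $X$, and by
$\Delta_m^D$, $\Delta_m^N$ the Friedrichs Dirichlet and Neumann
Laplacians on $M$. Their zeta functions $\zeta_m$, $\zeta_m^D$,
$\zeta_m^N$ are formed from the nonzero eigenvalues, and each
determinant is $\exp(-\zeta'(0))$. It is known that $\zeta_m$ is
regular at zero; see~\cite[Section~1.1]{KJFA}. For $\zeta_m^D$ and
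$\zeta_m^N$ this will come out of the proof.

The line $\det H^\bullet(M)=(\det H^0(M))^{-1}\otimes\det H^1(M)$
carries two norms. The norm $\|\cdot\|_{\det H^\bullet(M)}$ comes from
the $L^2(M,m)$ products of constants and of absolute harmonic
one-forms. The Reidemeister norm $\|\cdot\|_{\tau_0(M)}$ comes from
the cochain complex of a triangulation, in which the simplex cochains
are declared orthonormal.

\begin{theorem}[Kalvin~\cite{K}]\label{main}
For every nonzero $v\in\det H^\bullet(M)$,
\begin{equation}\label{formulae}
\begin{aligned}
 \det\Delta_m^D&=\left(\frac{\|v\|^2_{\det H^\bullet(M)}}
  {\|v\|^2_{\tau_0(M)}}\,\det\Delta_m\right)^{1/2}
  \prod_j\alpha_j^{1/4},\\[4pt]
 \det\Delta_m^N&=\left(\frac{\|v\|^2_{\tau_0(M)}}
  {\|v\|^2_{\det H^\bullet(M)}}\,\det\Delta_m\right)^{1/2}
  \prod_j\alpha_j^{-1/4}.
\end{aligned}
\end{equation}
\end{theorem}

Here is the idea of the proof. As in~\cite{K}, the product of the two
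determinants is $\det\Delta_m$, so the quantity to be found is
$$
 Q(m)=\frac{\det\Delta_m^N}{\Area(M,m)\det\Delta_m^D}.
$$
Join a smooth conformal metric $h$ to $m$ by the segment $(1-u)h+um$.
Then $\log(Q(h)/Q(m))$ is the constant term, as $t\to0$, of an
integral of the heat kernel over the pairs of points $(x,\iota x)$.
The smooth part of the boundary gives no constant term, because a
Gaussian is even. The contribution of a vertex is local, so we may
transplant it to a lune. On a lune the difference between the Neumann
and Dirichlet spectra does not depend on the angle $\pi\alpha$, while
the area is proportional to $\alpha$. Hence $Q$ is proportional to
$\alpha^{-1}$, and each of the two tips accounts for $\alpha^{-1/2}$.

The variational method is that of Ray and Singer~\cite{RS},
Polyakov~\cite{P} and Alvarez~\cite{A}; see~\cite{AKR} for variational
formulae with cones and corners. The heat kernel at $(x,\iota x)$ was
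used by McKean and Singer~\cite{MS}. Comparison with a model surface
having the same conical points appears in Kokotov's work on polyhedral
surfaces~\cite{Ko}. The cancellation of angular modes is used for
spherical lunes in~\cite[Section~4]{Kconj} and for sectors
in~\cite[Section~2]{K}. What we add is the observation that, along a
segment of metrics, locality turns the lune example into the general
theorem.

Section~\ref{Sec2} contains two standard heat kernel estimates.
Section~\ref{Sec3} proves Theorem~\ref{main}, quoting the
L\"uck--Vishik theorem for smooth metrics of product type.
Section~\ref{Sec4}, which may be skipped, replaces that quotation by a
direct argument.

\section{Heat kernels along a segment of metrics}\label{Sec2}

Call a conformal metric $h$ on a closed Riemann surface $X$
\emph{tame} if it is smooth and positive outside a finite set $P$, and
its density with respect to a smooth metric is in $L^p$ for some
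$p>1$. Metrics with singularities~\eqref{cone} are tame for all
$\alpha_j>0$.

We work with real functions. The Dirichlet integral
$E(\phi)=\int_Xd\phi\wedge*d\phi$ on the Sobolev space $W^{1,2}(X)$
does not involve $h$. By H\"older's inequality and Rellich's theorem,
$W^{1,2}(X)$ embeds compactly in $L^q(X,h)$ for all $q<\infty$. With
the Poincar\'e inequality, this shows that
$E(\phi)+\|\phi\|^2_{L^2(X,h)}$ is equivalent to the squared Sobolev
norm. So $E$ is a Dirichlet form in $L^2(X,h)$, its operator
$\Delta_h$ has discrete spectrum, and $e^{-t\Delta_h}$ is a
contraction in $L^1$ and in $L^\infty$. Since
$C_c^\infty(X\setminus P)$ is dense in $W^{1,2}(X)$, the operator
$\Delta_h$ is the Friedrichs Laplacian.

A \emph{segment} is a family $h_u=(1-u)h_0+uh_1$, $0\leq u\leq1$, with
$h_0$ and $h_1$ tame. Its area measures are
$$
 \mu_u=\mu_0+u\nu,\qquad \nu=\mu_1-\mu_0.
$$
The norm in $L^2(\mu_u)$ is at least the smaller of the norms in
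$L^2(\mu_0)$ and $L^2(\mu_1)$. Hence, with $C$ independent of $u$,
\begin{equation}\label{sobolev}
 \|\phi\|^2_{L^4(\mu_0+\mu_1)}
 \leq C\bigl(E(\phi)+\|\phi\|^2_{L^2(\mu_u)}\bigr).
\end{equation}
For a Dirichlet form, an $L^4$ Sobolev inequality implies a heat
kernel bound of order $t^{-2}$, with a constant depending only on the
Sobolev constant~\cite[Section~2.4]{D}. The heat kernel $\cK_u$ of
$h_u$, which is smooth away from $P$, therefore satisfies
\begin{equation}\label{nash}
 0\leq\cK_u(t;x,y)\leq C(1+t^{-2}),\qquad t>0,\quad 0\leq u\leq1.
\end{equation}
In particular, the zeta series converge absolutely for $\Re s>2$.

\begin{lemma}[Locality]\label{locality}
Let $h_u$ and $h_u'$ be segments on $X$ and $X'$. Suppose that an open
set $U\subset X$ is identified with an open subset of $X'$ in such a
way that $h_u=h_u'$ on $U$ for all $u$. If $S\subset U$ is compact,
then $\cK_u-\cK_u'=O(t)$ as $t\to0$, uniformly on $S\times S$ and in
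$u$. The set $S$ may contain singular points.
\end{lemma}

\begin{proof}
Take a compact neighbourhood $S'\subset U$ of $S$ and a function
$\chi\in C_c^\infty(U)$ equal to one near $S'\cup(P\cap U)$. Let $f$
be bounded and supported in $S'$. Put $w(t)=e^{-t\Delta_{h_u}}f$ for
$t\geq0$ and $w(t)=0$ for $t<0$. Near the support of $d\chi$ the
metrics are smooth, uniformly in $u$, and $w$ solves the heat equation
there for all real $t$. Since $\|w(t)\|_{L^1}\leq\|f\|_{L^1}$,
interior parabolic estimates give
$$
 \|[\Delta_{h_u},\chi]w(t)\|_{L^\infty}\leq C\|f\|_{L^1},
 \qquad t\leq1.
$$
Regard $\chi w(t)$, $t>0$, as an element of the domain of
$\Delta_{h_u'}$. Duhamel's formula reads
$$
 \chi w(t)-e^{-t\Delta_{h_u'}}f
 =\int_0^te^{-(t-\tau)\Delta_{h_u'}}[\Delta_{h_u},\chi]w(\tau)\,d\tau.
$$
The right side is at most $Ct\|f\|_{L^1}$ in absolute value. As $f$ is
arbitrary, the kernels differ by at most $Ct$ on $S\times S$.
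\end{proof}

From now on $X$ is a double with reflection $\iota$, and all metrics
are $\iota$-invariant. We write $f_1\approx f_2$ if, for some constant
$b$,
$$
 f_1(t)-f_2(t)=b\,t^{-1/2}+O(t^{1/2}),\qquad t\to0.
$$

\begin{lemma}[Parity]\label{parity}
Let $\Delta$ be the Laplacian of a smooth metric on $X$, acting on
functions or on one-forms, and let $B$ be a smooth endomorphism of the
corresponding bundle. Then $\Tr(B\iota^*e^{-t\Delta})\approx0$. The
expansion is uniform when the metric and $B$ depend smoothly on
$u\in[0,1]$.
\end{lemma}

\begin{proof}
Up to a uniform error $O(t)$, the heat kernel is
$$
 (4\pi t)^{-1}e^{-d(x,x')^2/4t}\bigl(a_0(x,x')+ta_1(x,x')\bigr),
$$
with $a_0,a_1$ smooth and supported near the diagonal, and this is
uniform in smooth families~\cite[Chapter~2]{BGV}. If $y$ is the signed
distance from $x$ to $\partial M$, then $d(x,\iota x)=2|y|$.
Integrating first along the curves $y=\mathrm{const}$, we find that
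the trace is
$$
 t^{-1}\int_{\mathbb R}e^{-y^2/t}\bigl(f_0(y)+tf_1(y)\bigr)\,dy+O(t),
 \qquad f_0,f_1\in C_c^\infty(\mathbb R).
$$
The linear Taylor term of $f_0$ integrates to zero, which leaves
$\sqrt\pi f_0(0)t^{-1/2}+O(t^{1/2})$.
\end{proof}

\section{Determinant comparison by means of a lune}\label{Sec3}

For a tame metric $h$, choose an orthonormal basis of eigenfunctions
$\phi_k$ with eigenvalues $\lambda_k$, such that $\phi_0$ is constant
and $\iota^*\phi_k=\varepsilon_k\phi_k$, $\varepsilon_k=\pm1$. The
even eigenfunctions give the Neumann spectrum of $M$, and the odd ones
give the Dirichlet spectrum. Set
\begin{align*}
 Z_h(s)&=\zeta_h^N(s)-\zeta_h^D(s)
        =\sum_{k\geq1}\varepsilon_k\lambda_k^{-s},\\
 L_h(t)&=\log\Area(M,h)
        +\sum_{k\geq1}\varepsilon_k
         \int_{t\lambda_k}^\infty e^{-\tau}\,\frac{d\tau}{\tau}.
\end{align*}
If $Z_h$ is regular at zero, put $Q(h)=e^{-Z_h'(0)}/\Area(M,h)$. For
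smooth $h$ this regularity holds, by Lemma~\ref{parity} with $B=1$.

Termwise integration gives
$$
 Z_h(s)=\frac{s}{\Gamma(s)}\int_0^\infty
 t^{s-1}\bigl(L_h(t)-\log\Area(M,h)\bigr)\,dt,\qquad\Re s>2,
$$
and the integrand decays exponentially at infinity. Suppose that
$L_{h_1}-L_{h_0}\approx c$ for a constant $c$. Since
$s/\Gamma(s)=s^2+O(s^3)$, the difference $Z_{h_1}-Z_{h_0}$ then
continues analytically to $s=0$, where it equals
$$
 \left(c-\log\frac{\Area(M,h_1)}{\Area(M,h_0)}\right)s+O(s^2).
$$
Consequently, if $Z_{h_0}$ is regular at zero, so is $Z_{h_1}$, and
\begin{equation}\label{mellin}
 L_{h_1}-L_{h_0}\approx c
 \quad\Longrightarrow\quad Q(h_1)=e^{-c}Q(h_0).
\end{equation}

\begin{lemma}\label{variation}
For every segment and every $t>0$,
\begin{equation}\label{var}
 L_{h_1}(t)-L_{h_0}(t)
 =\int_0^1\!\!\int_X\cK_u(t;x,\iota x)\,d\nu(x)\,du.
\end{equation}
\end{lemma}

\begin{proof}
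Order the even and the odd eigenvalues separately, so that
$\varepsilon_k$ does not depend on $u$. Each $(1+\lambda_k(u))^{-1}$
is a max--min value of the quotient
$\|\phi\|^2_{L^2(\mu_u)}/(E(\phi)+\|\phi\|^2_{L^2(\mu_u)})$.
By~\eqref{sobolev}, the $u$-derivative of this quotient is bounded
independently of $\phi$. Hence all $\lambda_k$ are Lipschitz, and for
almost every $u$ they are all differentiable. At such a point the
usual perturbation formula
\begin{equation}\label{hadamard}
 \dot\lambda_k=-\lambda_k\int_X\phi_k^2\,d\nu
\end{equation}
holds for a suitable eigenbasis. To see this, take eigenbases
$\phi_{k,n}$ at points $u_n\to u$, $u_n\neq u$. Along a diagonal
subsequence they converge, weakly in $W^{1,2}$ and strongly in
$L^2(\mu_0+\mu_1)$, to orthonormal eigenfunctions $\phi_k$ with
eigenvalues $\lambda_k(u)$. These form a basis, since every eigenvalue
occurs with its full multiplicity. Now
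$$
 \lambda_k(u_n)\int\phi_{k,n}\phi_k\,d\mu_{u_n}
 =E(\phi_{k,n},\phi_k)
 =\lambda_k(u)\int\phi_{k,n}\phi_k\,d\mu_u,
$$
and dividing the difference of the outer terms by $u_n-u$
gives~\eqref{hadamard} in the limit.

It follows that the $k$-th term of $L_{h_u}(t)$ has derivative
$\varepsilon_ke^{-t\lambda_k}\int\phi_k^2\,d\nu$. The derivative of
the area term is $\nu(X)/\mu_u(X)$, which is the same expression with
$k=0$. These derivatives sum to $\int\cK_u(t;x,\iota x)\,d\nu$. The
sum of their absolute values is at most $\int\cK_u(t;x,x)\,d|\nu|$,
which is bounded in $u$ by~\eqref{nash}. We may therefore integrate
term by term.
\end{proof}

We next describe the model. Fix a smooth positive even function $F$ on
$\mathbb R$ that equals $e^{2x}(1+Ke^{2x}/4)^{-2}$ for large negative
$x$. On the Riemann sphere with the reflection $z\mapsto\bar z$,
consider the metrics
$$
 \sigma_a=a^2F(ax)\,(dx^2+d\theta^2),\qquad z=e^{x+i\theta},\quad a>0.
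$$
Each half of this sphere is a lune with two angles $\pi a$. The metric
$\sigma_a$ is invariant under $z\mapsto1/z$, the metric $\sigma_1$ is
smooth, and $\sigma_{\alpha_j}$ coincides with~\eqref{cone} near
$z=0$.

\begin{lemma}\label{lune}
For all $a,t>0$ we have $L_{\sigma_a}(t)-L_{\sigma_1}(t)=\log a$.
\end{lemma}

\begin{proof}
For $n\geq1$, a rotation through $\pi/(2n)$ carries the even modes
$f(x)\cos n\theta$ to the odd modes $f(x)\sin n\theta$. Their
contributions to $L_{\sigma_a}$ therefore cancel. The remaining modes
are the functions $f(x)$, with Rayleigh quotient
$\int f'(x)^2dx\big/\int f(x)^2a^2F(ax)\,dx$. The substitution
$x\mapsto x/a$ shows that their eigenvalues do not depend on $a$. Only
the area term is left, and the area of the lune is
$\pi a\int_{\mathbb R}F$.
\end{proof}

\begin{proposition}\label{corner}
Let $m$ be a conformal metric on $X$ that has the form~\eqref{cone}
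near the points $p_j\in\partial M$ and is smooth elsewhere. Let $h$ be
any smooth conformal metric on $X$. Then $Z_m$ is regular at zero, and
$$
 Q(m)=Q(h)\prod_j\alpha_j^{-1/2}.
$$
\end{proposition}

\begin{proof}
Given a segment with $h_0$ smooth and a smooth $\iota$-invariant
function $\psi$, let $J[\psi]$ be the right side of~\eqref{var} with
$\psi\,d\nu$ in place of $d\nu$. If $\psi$ vanishes near the singular
points, then
\begin{equation}\label{away}
 J[\psi]\approx0.
\end{equation}
Indeed, we can replace $h_1$ by a smooth metric that agrees with it
near the support of $\psi$. By Lemma~\ref{locality} this changes
$J[\psi]$ by $O(t)$, and then Lemma~\ref{parity} applies.

In particular, $L_h\approx L_{h'}$ for any two smooth conformal
metrics, so $Q(h)=Q(h')$ by~\eqref{mellin}. We may thus assume that
$h=\sigma_1$ near each $p_j$, in the coordinate of~\eqref{cone}. The
segment from $h$ to $m$ then coincides, in a small disk about $p_j$,
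with the segment from $\sigma_1$ to $\sigma_{\alpha_j}$. Choose these
disks disjoint and contained in $\{|z|<1\}$. Let $\chi_j$ be a radial
cutoff supported in the $j$-th disk and equal to one near its centre.

By Lemma~\ref{locality}, the function $J_j=J[\chi_j]$ is the same, up
to $O(t)$, whether it is computed on $X$ or on the sphere. On $X$,
formulae~\eqref{var} and~\eqref{away} give
$$
 L_m-L_h\approx\sum_jJ_j.
$$
On the sphere the two poles contribute equally, by the symmetry
$z\mapsto1/z$. The same formulae and Lemma~\ref{lune} give
$$
 \log\alpha_j=L_{\sigma_{\alpha_j}}-L_{\sigma_1}\approx2J_j.
$$
Hence $L_m-L_h\approx\frac12\sum_j\log\alpha_j$, and~\eqref{mellin}
finishes the proof.
\end{proof}

It remains to identify $Q(h)$. Let $\omega_i$ be absolute harmonic
one-forms representing a basis of $H^1(M;\mathbb Z)$, and let $G=G(M)$
be their Gram matrix, $G_{ik}=\int_M\omega_i\wedge*\omega_k$. The
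number $\det G$ depends only on the conformal structure; for a disk it
is one. For any conformal metric, as noted in~\cite[Section~6]{K},
\begin{equation}\label{gram}
 \frac{\|v\|^2_{\tau_0(M)}}{\|v\|^2_{\det H^\bullet(M)}}
 =\frac{\Area(M)}{\det G}.
\end{equation}
To check this, take $v=1^{-1}\otimes\bigwedge_i[\omega_i]$. Its
squared $L^2$ norm is $\det G/\Area(M)$. The integral cochain complex
has torsion-free cohomology, so it is the direct sum of its cohomology
and of complexes $\mathbb Z\xrightarrow{1}\mathbb Z$. Integral changes
of basis have determinant $\pm1$, and so $\|v\|_{\tau_0(M)}=1$.

\begin{proposition}[L\"uck, Vishik]\label{smooth}
If $h$ is a smooth conformal metric on $X$, then $Q(h)=1/\det G$.
\end{proposition}

\begin{proof}
By Proposition~\ref{corner} with no corners, we may take $h$ to be a
product in conformal collars of the boundary circles. For a metric of
product type on a surface, the comparison theorem of~\cite{Lu}
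and~\cite[Theorem~1.4]{V} states that
$$
 \|v\|^2_{\det H^\bullet(M)}
 \exp\Bigl(\sum_{q=0}^2(-1)^qq\,\zeta_q'(0)\Bigr)
 =\|v\|^2_{\tau_0(M)}.
$$
Here $\zeta_q$ is the zeta function of the Laplacian on $q$-forms with
absolute boundary conditions, and the $L^2$ norm is that of $h$. The
Hodge decomposition gives $\zeta_1=\zeta_h^N+\zeta_h^D$ and
$\zeta_2=\zeta_h^D$. So the exponential equals $e^{-Z_h'(0)}$, and the
claim follows from~\eqref{gram}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $\zeta_m^N+\zeta_m^D=\zeta_m$ and
$\zeta_m^N-\zeta_m^D=Z_m$ are regular at zero. Hence so are
$\zeta_m^N$ and $\zeta_m^D$, and
$\det\Delta_m^N\det\Delta_m^D=\det\Delta_m$.
Propositions~\ref{corner} and~\ref{smooth}, together
with~\eqref{gram}, yield
$$
 \frac{\det\Delta_m^N}{\det\Delta_m^D}
 =\Area(M,m)\,Q(m)
 =\frac{\|v\|^2_{\tau_0(M)}}{\|v\|^2_{\det H^\bullet(M)}}
  \prod_j\alpha_j^{-1/2}.
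$$
The product and the quotient give~\eqref{formulae}.
\end{proof}

\begin{remark}
The proof also allows conical points $q$ in the interior of $M$. In
the proof of Lemma~\ref{locality} take $X'=X$, with $\chi$ equal to
one near $q$ and to zero near all other singular points, including
$\iota q$. This gives $\cK_u(t;x,\iota x)=O(t)$ near $q$, so such
points add nothing to the constant term of~\eqref{var}.
\end{remark}

\section{Partial doubles and the torsion factor}\label{Sec4}

We now prove Proposition~\ref{smooth} without the L\"uck--Vishik
theorem. Nothing preceding that proposition depends on it. In
particular, Proposition~\ref{corner} shows that
$$
 I(M)=Q(h)\det G(M)>0
$$
is the same for all smooth conformal metrics $h$ on $X$. We must show
that $I(M)=1$.

The first lemma is the Ray--Singer variation argument~\cite{RS},
carried out on the double. The second uses an exchange of Dirichlet
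and Neumann conditions, a device familiar from isospectral
problems~\cite{JLNP}. Related period formulae for the determinant of
the Dirichlet-to-Neumann map are proved by other methods in~\cite{KK}
for connected boundary and in~\cite{KKN} for planar domains.

\begin{lemma}\label{topological}
The number $I(M)$ depends only on $(g,\ell)$.
\end{lemma}

\begin{proof}
Surfaces of the same type have equivariantly diffeomorphic doubles. It
is therefore enough to consider a smooth family $h_u$ of smooth
invariant metrics on $X$, now with varying conformal structure. On
one-forms put $B=*^{-1}\dot*$, so that the $L^2$ product has
derivative $\langle\,\cdot\,,B\,\cdot\,\rangle$. The operator $B$
anticommutes with $*$ because $*^2=-1$, and $\iota^*$ anticommutes
with $*$ because $\iota$ reverses orientation. Thus $B\iota^*$
commutes with $*$.

Set $e_k=\lambda_k^{-1/2}d\phi_k$ for $k\geq1$. Since $E$ now varies
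too, the argument for~\eqref{hadamard} gives, for almost every $u$,
$$
 \dot\lambda_k/\lambda_k
 =\langle e_k,Be_k\rangle-\int_X\phi_k^2\,d\dot\mu_u.
$$
The absolute harmonic forms on $M$ are the restrictions of the even
harmonic forms on $X$. Let $\eta_i$ be an orthonormal basis of the
latter. The derivatives $\dot\omega_i$ are exact, hence orthogonal to
harmonic forms, and so
$$
 \partial_u\log\det G=\sum_i\langle\eta_i,B\eta_i\rangle.
$$
By the Hodge decomposition, the forms $e_k,\eta_i,*e_k,*\eta_i$ are an
orthonormal eigenbasis of the Laplacian $\Delta^{(1)}$ on one-forms. A
form and its star contribute equally to
$\Tr(B\iota^*e^{-t\Delta^{(1)}})$. Summing as in
Lemma~\ref{variation}, we obtain
$$
 \partial_u\bigl(L_{h_u}(t)-\log\det G\bigr)
 =\int_X\cK_u(t;x,\iota x)\,d\dot\mu_u
  -\tfrac12\Tr\bigl(B\iota^*e^{-t\Delta^{(1)}}\bigr).
$$
By Lemma~\ref{parity}, the integral of the right side over $u$ is
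$\approx0$. Then~\eqref{mellin} shows that $Q(h_u)\det G$ takes the
same value at $u=0$ and $u=1$.
\end{proof}

Let $Y$ be a compact connected bordered Riemann surface, and cut
$\partial Y$ at $2n\geq2$ points, an even number on each circle.
Divide the resulting closed arcs and the uncut circles into two sets
$A_+$ and $A_-$, so that the arcs alternate. Let $M_\pm$ be the double
of $Y$ along $A_\pm$ only.

\begin{lemma}\label{doubling}
We have $I(M_+)I(M_-)=I(Y)^2$.
\end{lemma}

\begin{proof}
On the full double of $Y$ choose a conformal metric $m$ that is smooth
except at the cut points, where it has the form~\eqref{cone} with
$K=0$ and $\alpha_j=1/2$. Then $Y$ has $2n$ right angles, and
Proposition~\ref{corner} gives $Q(m)=2^nI(Y)/\det G(Y)$. The induced
metrics $h_\pm$ on $M_\pm$ have smooth doubles, since four right
angles meet at each cut point.

Split the eigenfunctions on $M_\pm$ into even and odd ones under the
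reflection in $A_\pm$. The Neumann spectrum of $M_\pm$ consists of the
Neumann spectrum of $Y$ and the mixed spectrum with the Dirichlet
condition on $A_\pm$. The Dirichlet spectrum of $M_\pm$ consists of
the Dirichlet spectrum of $Y$ and the mixed spectrum with the
Dirichlet condition on $A_\mp$. The mixed spectra cancel in the sum
$Z_{h_+}+Z_{h_-}$, which therefore equals $2Z_m$. As the areas double,
\begin{equation}\label{Qpm}
 Q(h_+)Q(h_-)=\tfrac14Q(m)^2=4^{n-1}I(Y)^2/(\det G(Y))^2.
\end{equation}

To compare the Gram determinants, use the exact sequence
$$
 0\to H^1(Y,A_\pm;\mathbb Z)\to H^1(M_\pm;\mathbb Z)
  \to H^1(Y;\mathbb Z)\to0.
$$
Its first map is extension by zero from one copy of $Y$, and its
second is restriction to the other copy. Pullback under the folding
map $M_\pm\to Y$ splits the sequence. The pullbacks of an integral
basis of $H^1(Y)$ span the even classes and have Gram matrix $2G(Y)$.

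The odd harmonic forms on $M_\pm$ restrict to the harmonic forms
$\omega$ on $Y$ such that $\omega$ pulls back to zero on $A_\pm$ and
$*\omega$ pulls back to zero on $A_\mp$. These represent
$H^1(Y,A_\pm)$. Let $G_\pm$ be their Gram matrix in an integral basis.
The odd part of the extension by zero of $[\omega]$ is represented by
$\omega/2$ on one copy and $-\omega/2$ on the other. So the odd parts
of the basis have Gram matrix $G_\pm/2$. Even and odd forms are
orthogonal, and the sizes of $G(Y)$ and $G_\pm$ are $1-\chi(Y)$ and
$n-\chi(Y)$. Therefore
$$
 \det G(M_\pm)=\det(2G(Y))\det(G_\pm/2)
 =2^{1-n}\det G(Y)\det G_\pm.
$$
Finally, by Lefschetz duality the pairing $\int_Y\omega\wedge\omega'$
between $H^1(Y,A_+;\mathbb Z)$ and $H^1(Y,A_-;\mathbb Z)$ is
unimodular. The Hodge star is an isometry between the two spaces of
harmonic forms, so it carries one lattice to the dual of the other.
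Hence $\det G_+\det G_-=1$, and
$$
 \det G(M_+)\det G(M_-)=4^{1-n}(\det G(Y))^2.
$$
Multiplying this by~\eqref{Qpm} proves the lemma.
\end{proof}

\begin{proof}[Second proof of Proposition~\ref{smooth}]
Write $I=I(g,\ell)$, as Lemma~\ref{topological} permits. For the flat
cylinder $[0,1]\times\mathbb R/\mathbb Z$, the area and $\det G$ equal
one, and $Z(s)=2(2\pi)^{-2s}\zeta_R(2s)$ with $\zeta_R$ the Riemann
zeta function. Thus $Z'(0)=0$ and $I(0,2)=1$.

The surface $M_\pm$ has Euler characteristic $2\chi(Y)-n$. It has one
boundary circle for each arc of $A_\mp$ and two for each uncut circle
of $A_\mp$. Apply Lemma~\ref{doubling} to a surface $Y$ of genus
$\gamma$ in three cases: $Y$ has one boundary circle; it has two, both
cut; it has two, one of them uncut, and $n=1$. This gives,
respectively,
\begin{gather*}
 I(2\gamma,n)=I(\gamma,1)\quad(n\geq1),\qquad
 I(2\gamma+1,n)=I(\gamma,2)\quad(n\geq2),\\
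 I(2\gamma+1,1)\,I(2\gamma,3)=I(\gamma,2)^2.
\end{gather*}
The first identity with $\gamma=0$ shows that $I(0,n)=I(0,2)=1$ for
all $n$. For $g\geq1$, one of the three identities expresses
$I(g,\ell)$ through values at smaller genus. By induction,
$I(g,\ell)=1$.
\end{proof}

\end{document}
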